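# Sharp ultracontractivity and the Szegő projection for free $\mathscr R$-diagonal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemp proved that the dilation semigroup $D_t$ of a free $\mathscr R$-diagonal family has $L^2\to L^\infty$ norm of order $1/t$, provided some generator is not a multiple of a Haar unitary. We show that $t\|D_t\|_{2\to\infty}$ converges, and that the limit is a universal constant times an explicit function of the fourth moments. We find the exact order of the $L^p\to L^q$ norm for all $1<p\le q\le\infty$, for every family other than a single Haar unitary. We also prove that the projection onto holomorphic elements is bounded on $L^p$ for $1<p<\infty$. This proves the interpolation conjecture recorded by Kemp in that range. We show that the conjecture fails at $p=\infty$.

## 1. Introduction

Let $(a_j)_{j\in J}$, with $J=\{1,\dots,d\}$ or $J=\{1,2,\dots\}$, be $*$-free $\mathscr R$-diagonal operators generating a von Neumann algebra $M$ with faithful normal tracial state $\tau$. We assume
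$$\|a_j\|_2=1,\qquad K:=\sup_j\|a_j\|<\infty .$$
For a word $w=j_1\cdots j_n$ put $a_w=a_{j_1}\cdots a_{j_n}$ and $a_w^*=(a_w)^*$. The $a_w$ are orthonormal. Let $\mathcal P$ be their span and $H^p$ its closure in $L^p(M)$, weak\* if $p=\infty$. Write $f_n$ for the homogeneous part of degree $n$ of $f\in H^2$. The dilation semigroup and its norms are
$$D_ta_w=e^{-t|w|}a_w,\qquad \|D_t\|_{p\to q}=\sup\{\|D_tf\|_q: f\in\mathcal P,\ \|f\|_p\le1\}.$$

### Previous results

Kemp and Speicher [KS] proved $\|D_t\|_{2\to\infty}\le515\sqrt e\,K^2/t$ for small $t$. Kemp [K] proved a lower bound $\alpha/t$ when some $a_j$ is not a Haar unitary. For even integers $q$, he obtained $\|D_t\|_{2\to q}\asymp t^{-1+2/q}$ for one circular generator. He also obtained the corresponding lower bound when some generator has nonnegative free cumulants or $J$ is infinite. In [K, §3] he records the conjecture that the spaces $H^p$ form a complex interpolation scale.

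For one generator $a$ with $v=\|a\|_4^4-1>0$, Haagerup, Kemp and Speicher [HKS] proved
$$\|(\lambda-a)^{-1}\|\sim\sqrt{27v/32}\,(\lambda-1)^{-3/2}\qquad(\lambda\downarrow1).$$
Testing $D_t$ on resolvents then gives $\liminf t\|D_t\|_{2\to\infty}\ge\frac12\sqrt v$.

The strong Haagerup inequality of [KS] was extended to operator coefficients by de la Salle [dlS], and to certain non-free families by Brannan [B]. Kemp and Miyagawa [KM] obtained the order $1/t$ for $q$-circular systems.

### New results

Put $v_j=\|a_j\|_4^4-1$ and
$$v_*=\sup_c\Big\|\sum_j c_ja_j\Big\|_4^4-1=1+\sup_c\sum_j(v_j-1)|c_j|^4,$$
where $c$ runs over finitely supported unit vectors of $\ell^2(J)$. Explicitly,
$$v_*=\begin{cases}\sup_jv_j&\text{if }\sup_jv_j\ge1,\\[2pt] 1-\big(\sum_j(1-v_j)^{-1}\big)^{-1}&\text{otherwise.}\end{cases}\tag{1}$$
Thus $v_*=0$ only for a single Haar unitary. For $d$ Haar unitaries, $v_*=1-1/d$.

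**Theorem A.** *There is a universal constant $\gamma$ such that, for every family as above,*
$$\lim_{t\downarrow0}\ t\,\|D_t\|_{2\to\infty}=\gamma\sqrt{v_*}.$$
*It is given by the variational formula (6), and $\frac8{27}\le\gamma^2\le\frac{3+4\log2}{16}$. In particular $0.544<\gamma<0.601$.*

**Theorem B.** *For $1\le p\le q\le\infty$ and $0<t\le1$,*
$$\|D_t\|_{p\to q}\le C_K\,t^{-2(1/p-1/q)}.$$
*If $p>1$ and the family is not a single Haar unitary, the reverse inequality holds with a positive constant independent of $t$.*

For $p\le2$ the upper bound can be deduced from [KS] by standard extrapolation. The range $p>2$ needs a new argument.

**Theorem C.** *The orthogonal projection $P:L^2(M)\to H^2$ is bounded on $L^p(M)$ for $1<p<\infty$, with a bound depending only on $p$ and $K$. Consequently, with equivalent norms,*
$$[H^{p_0},H^{p_1}]_\vartheta=H^p,\qquad \frac1p=\frac{1-\vartheta}{p_0}+\frac{\vartheta}{p_1},\quad 1<p_0,p_1<\infty,\quad0<\vartheta<1.$$
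*However, if the family is not a single Haar unitary, then $[H^2,H^\infty]_{1/2}\ne H^4$.*

In particular, the indicator function of the positive monoid in a free group is an $L^p$ Fourier multiplier for $1<p<\infty$.

We do not have a closed form for $\gamma$. We do not treat $p=1$ in the lower bound of Theorem B or in the interpolation statement.

### Standard facts

We use the following facts from [NS, Lecture 15]. The $*$-distribution of an $\mathscr R$-diagonal $a$ is determined by the law of $|a|$. If $u$ is a Haar unitary $*$-free from $b$, then $ub$ is $\mathscr R$-diagonal. Linear combinations of $*$-free $\mathscr R$-diagonal elements are $\mathscr R$-diagonal. The rotations $a_j\mapsto e^{\mathrm i\theta_j}a_j$ extend to trace-preserving automorphisms of $M$. Rotation of all generators by the same angle is called the gauge action.

Inner products are linear in the first variable.

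## 2. The operator norm of a holomorphic polynomial

### 2.1. A Hilbert space model

Let $(\tilde a_j)$ be a copy of the family, generating an algebra $B$, and let $u$ be a Haar unitary free from $B$. Then $(u\tilde a_j)$ has the same joint $*$-distribution as $(a_j)$. To see this, realize $\tilde a_j=u_jh_j$ with $u_j$ Haar and all factors free. The $uu_j$ are again Haar unitaries, free from each other and from the $h_j$.

In Sections 2 and 3 we therefore take $a_j=u\tilde a_j$, acting on $L^2(B*L\mathbb Z)$. Put
$$b_{ij}=a_ia_j^*-\delta_{ij},\qquad b'_{ij}=a_i^*a_j-\delta_{ij},\qquad \beta_{ij}=\begin{cases}1&i\ne j,\\ \sqrt{v_i}&i=j.\end{cases}$$
Note that $\beta_{ij}\le K$. By freeness, the elements $a_j,b_{ij}$ are centered and pairwise orthogonal, with $\|b_{ij}\|_2=\beta_{ij}$. The same holds for $a_j^*,b'_{ij}$.

Let $\mathcal E$ be the closed span of the reduced words beginning with a positive power of $u$, and let $\mathcal F=\mathcal E^\perp$. Then $u^*\mathcal F$ is spanned by the words beginning with a negative power of $u$. For $\eta\in\mathcal E$ and $\xi\in\mathcal F$, the expressions
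$$a_j\eta=u\tilde a_j\eta,\quad b_{ij}\xi=u\tilde b_{ij}(u^*\xi),\quad a_j^*\xi=\tilde a_j^*(u^*\xi),\quad b'_{ij}\eta=\tilde b'_{ij}\eta$$
are reduced concatenations. This has three consequences.

- The maps $a_j|_{\mathcal E}$ and $b_{ij}|_{\mathcal F}$ have mutually orthogonal ranges in $\mathcal E$.
- The maps $a_j^*|_{\mathcal F}$ and $b'_{ij}|_{\mathcal E}$ have mutually orthogonal ranges in $\mathcal F$.
- On these domains $a_j,a_j^*$ are isometries, and $b_{ij},b'_{ij}$ multiply norms by $\beta_{ij}$.

All these maps strictly increase word length. Setting $\mathcal E_0=\mathcal E\ominus\bigoplus_j a_j\mathcal E$ and $\mathcal F_0=\mathcal F\ominus\bigoplus_j a_j^*\mathcal F$, we obtain
$$\mathcal E=\bigoplus_wa_w\mathcal E_0,\qquad\mathcal F=\bigoplus_wa_w^*\mathcal F_0,\qquad b_{ij}\mathcal F\subset\mathcal E_0,\qquad b'_{ij}\mathcal E\subset\mathcal F_0 .$$
We have $1\in\mathcal F_0$. Also $a_j1$ lies in $\mathcal E_0$ and is orthogonal to every $b_{kl}\mathcal F$, because it has length two. Hence the elements $a_xb_{ij}a_y^*$, $a_y^*$ and $a_x$ (the last with $x\neq\emptyset$) are pairwise orthogonal in $L^2(M)$, with norms $\beta_{ij}$, $1$ and $1$.

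Induction on length gives
$$a_wa_r^*=\sum_{w=xis,\ r=yjs}a_xb_{ij}a_y^*+\sum_{r=yw}a_y^*+\sum_{w=xr,\ x\ne\emptyset}a_x,\tag{2}$$
$$a_w^*a_r=\sum_{w=six,\ r=sjy}a_x^*b'_{ij}a_y+\sum_{r=wy}a_y+\sum_{w=rx,\ x\ne\emptyset}a_x^*.\tag{3}$$
Here $i,j$ are letters and $x,y,s$ are words.

### 2.2. The principal part

For $f=\sum\lambda_wa_w\in\mathcal P$, define $A:\mathcal F\to\mathcal E$ and $A':\mathcal E\to\mathcal F$ by
$$A(a_r^*\xi)=\sum_{r=yjs}\ \sum_{x,i}\lambda_{xis}\,a_xb_{ij}a_y^*\xi\qquad(\xi\in\mathcal F_0),$$
$$A'(a_r\eta)=\sum_{r=sjy}\ \sum_{x,i}\overline{\lambda_{six}}\,a_x^*b'_{ij}a_y\eta\qquad(\eta\in\mathcal E_0).$$
Let $S_f=A+A'^*$, extended by zero on $\mathcal E$. Put
$$\mathcal N(f)=\sup\{\|fg^*\|_2,\ \|f^*g\|_2:\ g\in\mathcal P,\ \|g\|_2\le1\}.$$

**Proposition 1.** *We have $\|A\|,\|A'\|\le\mathcal N(f)$ and*
$$\|f-S_f\|\le(K+3)\min\Big(\mathcal N(f),\ \sum_n\|f_n\|_2\Big).$$
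*In particular, $\mathcal N(f)\le\|f\|\le(K+5)\mathcal N(f)$.*

*Proof.* For a finite sum $\xi=\sum a_r^*\xi_r$ with $\xi_r\in\mathcal F_0$,
$$\|A\xi\|^2=\sum_{x,i,j,y}\beta_{ij}^2\Big\|\sum_s\lambda_{xis}\xi_{yjs}\Big\|^2.\tag{4}$$
If the $\xi_r$ are scalars, (2) shows that the right side is at most $\|f\sum\xi_ra_r^*\|_2^2$. Expanding in an orthonormal basis of $\mathcal F_0$ gives $\|A\|\le\mathcal N(f)$. The argument for $A'$ is symmetric.

Let $\mu$ denote the minimum in the statement. The space $\mathcal E$ is $f$-invariant, and $f|_{\mathcal E}$ is an amplification of left multiplication by $f$ on $H^2$. The adjoint of that operator is $g\mapsto P(f^*g)$. Moreover each $f_n$ acts on $H^2$ as $\|f_n\|_2$ times an isometry. Hence $\|f|_{\mathcal E}\|\le\mu$. Symmetrically, $\|f^*|_{\mathcal F}\|\le\mu$. So the diagonal part of $f$ with respect to $\mathcal E\oplus\mathcal F$ has norm at most $\mu$.

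It remains to treat the corner $\mathcal F\to\mathcal E$. For $\xi\in\mathcal F_0$ and $\eta\in\mathcal E_0$, (2) gives
$$\langle(f-A)a_r^*\xi,a_{r'}\eta\rangle=\sum_{w\ne\emptyset}\lambda_{wr}\langle\xi,a_w^*a_{r'}\eta\rangle .$$
Expand $a_w^*a_{r'}$ by (3).

- In the first sum only $x=\emptyset$ contributes, and the total contribution is $\langle a_r^*\xi,A'a_{r'}\eta\rangle$.
- The second sum gives vectors in $\mathcal E$, so it contributes nothing.
- In the third sum only $|x|=1$ contributes, because $a_j^*\eta\in\mathcal F$ and $\xi\perp a_k^*\mathcal F$ for all $j,k$.

Therefore
$$\langle(f-S_f)a_r^*\xi,a_{r'}\eta\rangle=\sum_j\lambda_{r'jr}\langle a_j\xi,\eta\rangle .$$
This corner of $f-S_f$ is thus a compression of $\sum_j\Gamma^{(j)}\otimes a_j$, where $\Gamma^{(j)}=(\lambda_{r'jr})_{r',r}$.

Both the block row and the block column formed by the $\Gamma^{(j)}$ are submatrices of the Hankel matrix $\Gamma_f=(\lambda_{xy})_{x,y}$. We use the standard length-one decomposition in a free product (see [RX]). Let $Q_j$ project $L^2(M)$ onto the reduced words beginning in $W^*(a_j)$. Then
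$$a_j=Q_ja_jQ_j^\perp+Q_j^\perp a_jQ_j+Q_ja_jQ_j .$$
The first two terms are partial isometries, and the $Q_j$ are mutually orthogonal. Hence
$$\Big\|\sum_j\Gamma^{(j)}\otimes a_j\Big\|\le(K+2)\|\Gamma_f\|.$$

Since $\lambda_{xy}=\langle fa_y^*,a_x\rangle$, we have $\|\Gamma_f\|\le\mathcal N(f)$. Also $\Gamma_{f_n}$ is a direct sum of blocks of Hilbert–Schmidt norm $\|f_n\|_2$, so $\|\Gamma_f\|\le\sum_n\|f_n\|_2$. Thus $\|\Gamma_f\|\le\mu$. ∎

### 2.3. The upper bound in Theorem B

**Proposition 2.** *If $f\in\mathcal P$ has degree at most $N$, where $N\ge1$, then*
$$\|f\|_q\le C_KN^{2/p-2/q}\|f\|_p\qquad(1\le p\le q\le\infty).$$

*Proof.* We first show that
$$\|f\|\le\sqrt2(K+5)\sup\{\|fg^*\|_2,\ \|f^*g\|_2:\ \deg g<2N,\ \|g\|_2\le1\}.\tag{5}$$
Split an arbitrary $g\in\mathcal P$ into parts $g^{(k)}$ with degrees in $[kN,(k+1)N)$. For distinct $k$ of the same parity, the elements $fg^{(k)*}$ have disjoint gauge spectra. Hence
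$$\|fg^*\|_2^2\le2\sum_k\|fg^{(k)*}\|_2^2.$$
For $k\ge1$ write $g^{(k)}=\sum_{|s|=(k-1)N}a_sg_s$, where $g_s$ has degrees in $[N,2N)$. The last sum in (2) does not occur in $fg_s^*$. Orthogonality therefore gives $\|fg^{(k)*}\|_2^2=\sum_s\|fg_s^*\|_2^2$, while $\|g^{(k)}\|_2^2=\sum_s\|g_s\|_2^2$. The same argument applies to $f^*g$, so (5) follows from Proposition 1.

By (2), the coefficients of $fg^*$ in the orthogonal family of §2.1 are the entries of $\Gamma_f\Gamma_g^*$. For $\deg g<2N$ this gives
$$\|fg^*\|_2\le K\|\Gamma_f\|_{HS}\|\Gamma_g\|_{HS}\le2KN\|f\|_2\|g\|_2 .$$
The same bound holds for $f^*g$. By (5), $\|f\|\le C_KN\|f\|_2$.

Now let $p\ge2$ and $1/r=1/2-1/p$. Apply the last inequality to the test polynomial $g$ in (5). By Hölder's inequality,
$$\|fg^*\|_2,\ \|f^*g\|_2\le\|f\|_p\|g\|_r\le\|f\|_p\|g\|_2^{1-2/p}\|g\|^{2/p}\le C_KN^{2/p}\|f\|_p\|g\|_2 .$$
Thus $\|f\|\le C_KN^{2/p}\|f\|_p$. For $1\le p<2$ the same conclusion follows from $\|f\|\le C_KN\|f\|_p^{p/2}\|f\|^{1-p/2}$. Finally, use $\|f\|_q\le\|f\|_p^{p/q}\|f\|^{1-p/q}$. ∎

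The Fejér means $\sigma_Nf=\sum_{n\le N}(1-\frac n{N+1})f_n$ are averages of gauge automorphisms, so they are contractions on every $H^p$. Comparing coefficients gives
$$D_tf=(1-e^{-t})^2\sum_{N\ge0}(N+1)e^{-Nt}\sigma_Nf .$$
In particular $D_t$ is a contraction on $H^p$. Applying Proposition 2 to each $\sigma_Nf$ and summing proves the upper bound in Theorem B.

## 3. Proof of Theorem A

### 3.1. The constant $\gamma$

Let $\mathcal I$ be the set of nonempty finite sequences of nonnegative integers. A *move of degree $n$* is a pair
$$(m,\mathbf m)\longrightarrow(n-k,m-k,\mathbf m),\qquad0\le k\le\min(m,n),$$
where the tail $\mathbf m$ may be empty. For a finitely supported sequence $\ell=(\ell_n)_{n\ge0}$ of nonnegative numbers, define an operator on $\ell^2(\mathcal I)$ by
$$X_\ell\,\delta_{(m,\mathbf m)}=\sum_n\ell_n\sum_{k=0}^{\min(m,n)}\delta_{(n-k,m-k,\mathbf m)}.$$
Put
$$\Phi(t)=\sup\Big\{\|X_\ell+X_\ell^*\|:\ \sum_ne^{2nt}\ell_n^2\le1\Big\},\qquad\gamma=\inf_{t>0}te^t\Phi(t).\tag{6}$$
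The function $\Phi$ is nonincreasing. It is finite because $\|X_\ell\|\le\sum(n+1)\ell_n$.

By Proposition 1 and Cauchy–Schwarz, as $t\downarrow0$,
$$\|D_t\|_{2\to\infty}=\sup\Big\{\|S_f\|:\ \sum_ne^{2nt}\|f_n\|_2^2\le1\Big\}+O(t^{-1/2}).\tag{7}$$

### 3.2. The lower bound

First take one generator $a$ with $v=\|a\|_4^4-1>0$. Write $b=aa^*-1$ and $b'=a^*a-1$. Define $e_{(m)}=a^{*m}1$ and
$$e_{(m,\mathbf m)}=\begin{cases}v^{-1/2}a^mb\,e_{\mathbf m}&\text{if $\mathbf m$ has odd length},\\ v^{-1/2}a^{*m}b'e_{\mathbf m}&\text{if $\mathbf m$ has positive even length.}\end{cases}$$
By §2.1 these vectors are orthonormal. Those indexed by sequences of odd length lie in $\mathcal F$, and the others lie in $\mathcal E$.

Let $f=\sum\ell_na^n$, and let $X'_\ell$ be $X_\ell$ with the terms $k=0$ omitted. Then $\|X_\ell-X'_\ell\|=\|\ell\|_2$. Both $A$ on the odd vectors and $A'$ on the even vectors act as $\sqrt v\,X'_\ell$. So a compression of $S_f$ equals $\sqrt v$ times the odd-to-even corner of $X'_\ell+X'^*_\ell$. This self-adjoint operator reverses parity, so its norm equals the norm of that corner. By (7),
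$$\|D_t\|_{2\to\infty}\ge\sqrt v\,\Phi(t)-O(t^{-1/2}).\tag{8}$$

For a general family, restrict $D_t$ to polynomials in $a=\sum c_ja_j$ and take the supremum over $c$. Since $t\Phi(t)\ge\gamma e^{-t}$, we get
$$\liminf_{t\downarrow0}t\|D_t\|_{2\to\infty}\ge\gamma\sqrt{v_*}.$$

### 3.3. The upper bound

Let $f\in\mathcal P$ and $\ell_n=\|f_n\|_2$. Fix an odd integer $L\ge1$. We compare $S_f$ with a model operator by grouping lengths into intervals of size $L$.

**Step 1: a grading.** Define
$$\mathcal E_{(m)}=\bigoplus_{|w|=m}a_w\Big(\mathcal E_0\ominus\bigoplus_{i,j}b_{ij}\mathcal F\Big),\qquad\mathcal E_{(m,\mathbf m)}=\bigoplus_{|w|=m}\bigoplus_{i,j}a_wb_{ij}\mathcal F_{\mathbf m}\quad(\mathbf m\in\mathcal I).$$
Define $\mathcal F_{\mathbf m}$ symmetrically, using $a_w^*$ and $b'_{ij}$. Since all the maps involved increase word length, $\mathcal E=\bigoplus_{\mathcal I}\mathcal E_{\mathbf m}$ and $\mathcal F=\bigoplus_{\mathcal I}\mathcal F_{\mathbf m}$.

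Let $A^{n,k}$ be the part of $A$ given by the terms with $|xis|=n$ and $|s|=k-1$. For $1\le k\le\min(m,n)$, it maps $\mathcal F_{(m,\mathbf m)}$ into $\mathcal E_{(n-k,m-k,\mathbf m)}$.

**Step 2: a telescoping estimate.** We claim that, for $\xi\in\mathcal F_{(m,\mathbf m)}$ and any interval $I\subset[1,\min(m,n)]$ of at most $L$ integers,
$$\sum_{k\in I}\|A^{n,k}\xi\|^2\le(v_*L+1)\,\ell_n^2\|\xi\|^2.\tag{9}$$

Put $\kappa=\max(0,1-v_*)$. Every finitely supported family $(t_{ij})$ in a Hilbert space satisfies
$$\sum_{i,j}\beta_{ij}^2\|t_{ij}\|^2\le(v_*+\kappa)\sum_{i,j}\|t_{ij}\|^2-\kappa\Big\|\sum_it_{ii}\Big\|^2 .$$
If $v_*\ge1$, this holds because $\beta_{ij}^2\le v_*$. If $v_*<1$, it reads $\kappa\|\sum t_{ii}\|^2\le\sum(1-v_i)\|t_{ii}\|^2$, which follows from (1) and Cauchy–Schwarz.

Write $\xi=\sum_{|r|=m}a_r^*\xi_r$ with $\xi_r\in\mathcal F_0$, and set
$$Z_k=\sum_{|x|=n-k}\ \sum_{|y|=m-k}\Big\|\sum_{|s|=k}\lambda_{xs}\xi_{ys}\Big\|^2\le\ell_n^2\|\xi\|^2 .$$
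Apply the preceding inequality to $t_{ij}=\sum_{|s|=k-1}\lambda_{xis}\xi_{yjs}$ and sum over $x,y$. As in (4), we get
$$\|A^{n,k}\xi\|^2\le v_*Z_{k-1}+\kappa(Z_{k-1}-Z_k).$$
Summing over $k\in I$ proves (9). The same estimate holds for $A'$.

**Step 3: rounding.** Let $[s]$ be the integer nearest to $s/L$. This function on $\mathbb Z$ is odd and nondecreasing, and its fibers are intervals of $L$ integers. Put $\operatorname{alt}(m_1,m_2,\dots)=m_1-m_2+\cdots$ and $\operatorname{alt}\emptyset=0$. Define $\pi\emptyset=\emptyset$ and
$$\pi(m,\mathbf m)=\big([m-\operatorname{alt}\mathbf m]+[\operatorname{alt}\mathbf m],\ \pi\mathbf m\big).$$
Then $\pi$ maps $\mathcal I$ to itself, and induction gives $\operatorname{alt}(\pi\mathbf m)=[\operatorname{alt}\mathbf m]$.

Give a move the coordinates
$$s_0=\operatorname{alt}\mathbf m,\qquad s_1=m-s_0,\qquad s_2=s_1-k,\qquad s_3=n-s_1.$$
It then reads
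$$(s_1+s_0,\mathbf m)\longrightarrow(s_3+s_2,\ s_2+s_0,\ \mathbf m),\qquad s_2\le s_1,$$
and has degree $s_1+s_3$. Applying $\pi$ to both ends replaces $\mathbf m$ by $\pi\mathbf m$ and each $s_i$ by $[s_i]$. Thus $\pi$ sends moves to moves.

Let $\xi\in\mathcal F$ and $\eta\in\mathcal E$. Define $\hat\xi(\mathbf n)=(\sum_{\pi\mathbf m=\mathbf n}\|\xi_{\mathbf m}\|^2)^{1/2}$, and define $\hat\eta$ likewise. These functions have the same norms as $\xi$ and $\eta$.

Fix a move $\mathbf n\to\mathbf n'$ of degree $N$. For the moves lying above it, each of $s_1,s_2,s_3$ ranges in a fixed fiber of $[\,\cdot\,]$. Interpret terms with a negative index as zero. Sum first over $s_2$ using (9), and then apply Cauchy–Schwarz in $(s_1,s_3)$ and in $\mathbf m$. The contribution of these moves to $|\langle A\xi,\eta\rangle|$ is at most
$$\sqrt{v_*L+1}\sum_{\mathbf m}\sum_{s_1,s_3}\ell_{s_1+s_3}\|\xi_{(s_1+s_0,\mathbf m)}\|\Big(\sum_{s_2}\|\eta_{(s_3+s_2,s_2+s_0,\mathbf m)}\|^2\Big)^{1/2}$$
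$$\le\sqrt{v_*L+1}\,\Big(\sum_{s_1,s_3}\ell_{s_1+s_3}^2\Big)^{1/2}\hat\xi(\mathbf n)\hat\eta(\mathbf n').$$
The sum in parentheses equals $L\Lambda_N^2$, where
$$\Lambda_N^2=\sum_{|i|<L}\Big(1-\frac{|i|}L\Big)\ell_{NL+i}^2 .$$

Summing over all moves $\mathbf n\to\mathbf n'$ gives $|\langle A\xi,\eta\rangle|\le\sqrt{L(v_*L+1)}\,\langle X_\Lambda\hat\xi,\hat\eta\rangle$. The symmetric estimate holds for $A'$. Hence
$$\|S_f\|\le\sqrt{L(v_*L+1)}\ \|X_\Lambda+X_\Lambda^*\|.$$
The weights defining $\Lambda$ form a partition of unity, so $\sum_Ne^{2NLt}\Lambda_N^2\le e^{2Lt}\sum_ne^{2nt}\ell_n^2$. By (7),
$$\|D_t\|_{2\to\infty}\le\sqrt{L(v_*L+1)}\ e^{Lt}\Phi(Lt)+O(t^{-1/2}),$$
where the error term does not depend on $L$.

Fix $s>0$ and let $L$ be the least odd integer with $Lt\ge s$. Letting $t\downarrow0$ gives
$$\limsup_{t\downarrow0} t\|D_t\|_{2\to\infty}\le\sqrt{v_*}\,se^s\Phi(s).$$
Taking the infimum over $s$ proves the limit formula of Theorem A. Comparing it with (8) also shows that $t\Phi(t)\to\gamma$.

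### 3.4. Numerical bounds

Let $\psi_m=\sqrt{1-e^{-t}}\,e^{-mt/2}$, which defines a unit vector. Direct summation gives
$$\langle X_\ell\psi^{\otimes r},\psi^{\otimes(r+1)}\rangle=\sum_n(n+1)\ell_n\psi_n .$$
Test $X_\ell+X_\ell^*$ on $R^{-1/2}\sum_{r=1}^R\psi^{\otimes r}$, let $R\to\infty$, and optimize over $\ell$. This yields
$$\Phi(t)^2\ge4(1-e^{-t})\sum_n(n+1)^2e^{-3nt}\sim\frac8{27t^2}.$$

For the upper bound, note that $\|X_\ell+X_\ell^*\|$ is the supremum of $2\langle X_\ell\xi,\xi\rangle$ over unit vectors $\xi\ge0$. Put $\nu_m=\sum_{\mathbf m}\xi(m,\mathbf m)^2$ and $T_k=\sum_{m\ge k}\nu_m$. Then
$$\langle X_\ell\xi,\xi\rangle\le\sum_n\ell_n\sum_{k\le n}\sqrt{T_k\nu_{n-k}} .$$
Let $\rho=e^{-2t}$ and $x=x(\rho)=\sum_m\nu_m\rho^{m+1}$. If $\ell$ is admissible in (6), two applications of Cauchy–Schwarz give
$$\langle X_\ell\xi,\xi\rangle^2\le\sum_n(n+1)\rho^n\sum_{k\le n}T_k\nu_{n-k}=\frac d{d\rho}\frac{x(1-x)}{1-\rho}=\frac{x(1-x)}{(1-\rho)^2}+\frac{(1-2x)x'}{1-\rho}.$$
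Concavity of $y\log(1/y)$ gives $0\le2t\rho x'\le x\log(1/x)$. Hence
$$\gamma^2\le\sup_{0<x<1}\big[x(1-x)+(1-2x)_+\,x\log(1/x)\big].$$
For $x\ge\frac12$ the bracket is at most $\frac14$. For $x\le\frac12$, use the tangent line bound $x\log(1/x)\le\frac14+(\log4-1)x$. The bracket is then at most
$$\tfrac14+(\log4-\tfrac12)(x-2x^2)\le\frac{3+4\log2}{16}.$$
This completes the proof of Theorem A. ∎

## 4. Proof of Theorem C

For $f\in\mathcal P$, the element $(ff^*)^{n-1}f$ that norms $f$ in $L^{2n}$ involves only words that fail to be holomorphic or antiholomorphic at a bounded number of places. The bound depends on $n$ but not on $\deg f$. We construct a bounded operator that agrees with $P$ on such words.

### 4.1. Multipliers from random orders

Let $G=\mathop{*}_{j\in J}(U_j*V_j)$. Here $U_j=\mathbb Z$ has generator $u_j$, and $V_j=\mathbb Z^3$ is ordered lexicographically. Write $\operatorname{sgn}$ for the sign in each factor. Let $\deg:G\to\mathbb Z$ be the homomorphism with $\deg u_j=1$ and $\deg V_j=0$.

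We randomize a construction of Dicks and Šunić [DS]. Consider the tree whose vertices are the elements of $G$ and the left cosets of the factors, each element being joined to the cosets containing it. Let $(\epsilon_g)_{g\in G}$ be independent uniform signs. Order the edges at each vertex as follows.

- At a coset, the edges correspond to its elements. Put $g<g'$ if $\operatorname{sgn}(g^{-1}g')=1$.
- At an element $g$, the edges correspond to the factors. Put all the $U_j$ before all the $V_j$. Within each class, order by increasing $j$ if $\epsilon_g=1$, and by decreasing $j$ otherwise.

At each interior vertex of the geodesic from $g$ to $g'$, count $+1$ if the outgoing edge is larger than the incoming edge, and $-1$ otherwise. Let $W(g,g')$ be the sum of these counts minus $2\deg(g^{-1}g')$.

The kernel $W$ is antisymmetric, takes odd values when $g\ne g'$, and is equivariant for the Bernoulli action of $G$. Moreover,
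$$|W(g,g')+W(g',g'')+W(g'',g)|\le1.\tag{10}$$
Indeed, for three distinct points all contributions cancel except those at their median. If the median is one of the points, one sign remains. Otherwise there remain three cyclic comparisons of distinct edges, and these sum to $\pm1$.

**Lemma 3.** *For $1<p<\infty$ and odd $k$, the function $g\mapsto\mathbb P(W(e,g)=k)$ is a Fourier multiplier on $L^p(LG)$ of norm at most $C_p$.*

*Proof.* On $\tilde G=G\times\mathbb Z$, declare $(g,m)\prec(g',m')$ if $W(g,g')+2(m'-m)>0$. By (10), this is an equivariant random total order. We apply M. Riesz's classical argument; compare [R, GPX].

Let $\Omega$ be the probability space of the signs. In $L^\infty(\Omega)\rtimes\tilde G$, put $\chi_s=1_{\{e\prec s\}}$. For a finite sum $x=\sum F_s\lambda_s$, put $x_+=\sum F_s\chi_s\lambda_s$. By transitivity, the elements $x_+$ form an algebra, and the trace vanishes on it.

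If $x=x^*$ and $F_e=0$, totality gives $x=x_++x_+^*$. Write $2x_+=x+\mathrm iy$ with $y=y^*$. Expanding $\tau((x+\mathrm iy)^{2n})=0$ and using Hölder's inequality, we get
$$2\|y\|_{2n}^{2n}\le(\|x\|_{2n}+\|y\|_{2n})^{2n}.$$
Thus $\|y\|_{2n}\le(2^{1/(2n)}-1)^{-1}\|x\|_{2n}$. Removing $F_e$ and separating real and imaginary parts shows that $x\mapsto x_+$ is bounded on $L^{2n}$. It is an orthogonal projection on $L^2$. Interpolation and duality give boundedness for all $1<p<\infty$.

Composing with the conditional expectation onto $L\tilde G$ gives the multiplier $s\mapsto\mathbb P(e\prec s)$. Restricting to the coset $G\times\{m\}$ gives the multiplier $g\mapsto\mathbb P(W(e,g)>-2m)$ on $G$. Take differences for consecutive $m$, and correct the value at $e$ by a multiple of the trace. ∎

### 4.2. Realizing the generators in $LG$

Identify $L(\mathbb Z^3)$ with $L^\infty(\mathbb T^3)$. Let $\mathsf H$ be the Fourier multiplier $\operatorname{sgn}$ on $L^2(\mathbb T^3)$, and put
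$$\theta=1-\frac1{2K^2}\in[\tfrac12,1).$$

**Lemma 4.** *Let $\mu$ be a probability measure on $[\delta,K]$, with $\delta>0$ and $\int x^2d\mu=1$. There is $\phi\in L^\infty(\mathbb T^3)$, with Fourier support in the positive cone, such that $h=|\phi|$ has law $\mu$ and the following hold for all polynomials $\rho,\rho'$.*

*(i) $\langle\mathsf H\rho(h^2),\rho'(h^2)\rangle=0$.*

*(ii) The functions $b=\phi\rho(h^2)$ and $b'=\phi\rho'(h^2)$ have mean zero, and*
$$\langle\mathsf Hb,b'\rangle=\theta\langle b,b'\rangle+(1-\theta)\langle b,\phi\rangle\langle\phi,b'\rangle .$$

*Proof.* Let $I=\{z\in\mathbb T:\operatorname{Re}z>0\}$. Let $O_{x,y}$ be the outer function with $O_{x,y}(0)>0$ whose modulus is $x$ on $I$ and $y$ off $I$. Let $Q$ be the projection of $L^2(\mathbb T)$ onto strictly negative frequencies, and put $c(x,y)=\|Q(1_IO_{x,y})\|_2^2$.

The function $c$ is symmetric, because $O_{y,x}(z)=O_{x,y}(-z)$ and $QO_{x,y}=0$. Since $O_{x,y}$ is invertible in $H^\infty(\mathbb T)$,
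$$c(x,y)=\inf_{g\in H^2(\mathbb T)}\|O_{x,y}(1_I-g)\|_2^2\ge\min(x,y)^2\|Q1_I\|_2^2=\frac{\min(x,y)^2}8\ge\frac{x^2y^2}{8K^2}.$$

Realize independent random variables $X,Y,Z$ as functions of $\operatorname{Re}z_3$, with $X,Y$ of law $\mu$ and $Z$ uniform on $[0,1]$. Define
$$\phi(z_1,z_2,z_3)=\begin{cases}z_2\,O_{X,Y}(z_1)&\text{if }Z\le\dfrac{X^2Y^2}{8K^2c(X,Y)},\\[6pt] z_2\,X&\text{otherwise.}\end{cases}$$
By symmetry of $c$, the law of $h$ is $\mu$. Since $h(\bar z)=h(z)$, functions of $h$ have even Fourier coefficients. This proves (i).

The factor $z_2$ makes $b$ and $b'$ centered. A character $z_1^kz_2z_3^l$ is positive exactly when $k\ge0$. So $\phi$ has positive Fourier support, and $\mathsf Hb=b-2Qb$, with $Q$ acting in $z_1$.

In the first case of the definition,
$$Qb=z_2\big(\rho(X^2)-\rho(Y^2)\big)Q(1_IO_{X,Y}).$$
In the second case $Qb=0$. Therefore
$$\langle Qb,b'\rangle=\frac1{8K^2}\mathbb E\Big[X^2Y^2\big(\rho(X^2)-\rho(Y^2)\big)\overline{\big(\rho'(X^2)-\rho'(Y^2)\big)}\Big]=\frac{\langle b,b'\rangle-\langle b,\phi\rangle\langle\phi,b'\rangle}{4K^2}.$$
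This proves (ii). ∎

Assume for now that each $|a_j|$ is invertible. Choose $\phi_j\in LV_j$ by Lemma 4 for the law of $|a_j|$, and put $h_j=|\phi_j|$. We may then take $a_j=u_j\phi_j$, so that $M\subset LG$.

### 4.3. Words with few pieces

A *block* of index $j$ is an element of one of the following kinds.

- A *forward* block is $u_jb$, with $b=\phi_j\rho(h_j^2)$.
- A *backward* block is $bu_j^{-1}$, with $b=\bar\phi_j\rho(h_j^2)$.
- A *loop* is either $u_jbu_j^{-1}$ or $b$, with $b=\rho(h_j^2)$ centered. These count as two different kinds.

Here $\rho$ is a polynomial, and we call $b$ the *core* of the block. Blocks belong to the unital $*$-algebra $\mathcal A$ generated by the $a_j$. A *reduced word* now means a product of blocks in which adjacent letters belong to different factors of $G$.

Suppose the last letter of one block and the first letter of another lie in the same factor. By inspection, their product is a scalar plus a block. That block begins in the same factor as the first block and ends in the same factor as the second. Consequently, a product of two reduced words is a linear combination of reduced words of the form
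$$(\text{initial part of the first})\,(\text{at most one block})\,(\text{final part of the second}).\tag{11}$$
In particular, reduced words span $\mathcal A$.

A group element in the Fourier support of a reduced word determines the indices and kinds of its blocks. Indeed, each block contains one $V$-letter, each $u_j$ belongs with the next $V$-letter, and each $u_j^{-1}$ belongs with the previous one. So two reduced words are orthogonal unless their sequences of indices and kinds agree. If they agree, their inner product is the product of the inner products of the cores.

A *defect* is a forward block of index $j$ orthogonal to $a_j$, or the adjoint of such a block. Call a reduced word *pure* if each of its forward and backward blocks is some $a_j$, some $a_j^*$, or a defect. Pure words span $\mathcal A$. The projection $P$ fixes the words $a_w$ and kills all other pure words. In particular $P\mathcal A=\mathcal P$.

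Let $Y_R$ be the span of the pure words that can be cut into at most $R$ pieces, each piece being some $a_w$, some $a_w^*$, or a single block. By (11),
$$Y_RY_{R'}\subset Y_{R+R'+1}.\tag{12}$$

**Proposition 5.** *For $1<p<\infty$ and $y\in Y_R$, we have $\|Py\|_p\le C(p,R,K)\|y\|_p$.*

*Proof.* Put $m(e)=1$ and
$$m(g)=\mathbb E\big[\mathrm i^{\,W(e,g)-1}1_{\{|W(e,g)|\le3R\}}\big]\qquad(g\ne e).$$
Let $T$ be the Fourier multiplier $m$ followed by the trace-preserving conditional expectation onto $M$. By Lemma 3, $T$ is bounded on $L^p(M)$ in terms of $p$ and $R$.

Let $x\ne1$ be one of the pure words spanning $Y_R$. Let $g$ be in its Fourier support, with $V$-letters $g_1,\dots,g_n$. Put $d_k=1,-1,0$ according as the $k$th block is forward, backward or a loop. A *switch* is a pair of adjacent letters that are both of class $U$ or both of class $V$. The definition of $W$ gives
$$W(e,g)=\sum_{k=1}^n(\operatorname{sgn}g_k-d_k)+\iota+\sum_{\text{switches}}(\pm\epsilon).\tag{13}$$
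Here $\iota\in\{-1,0,1\}$ is the number of transitions $U\to V$ minus the number of transitions $V\to U$. The switches occur at distinct vertices of the tree, so they contribute independent uniform signs.

Inside a piece $a_w$ or $a_w^*$ there are no switches, and $\operatorname{sgn}g_k=d_k$. A single block contains no switch either. Hence
$$|W(e,g)|\le2R+1+(R-1)=3R,$$
and the truncation in $m(g)$ has no effect.

If $x$ has a switch, then $m(g)=0$ because $\mathrm i+\mathrm i^{-1}=0$. So $Tx=0$.

Suppose $x$ has no switch. By (13), the multiplier replaces the $k$th core $b$ by $\mathrm i^{1-d_k}\mathsf Hb$ and multiplies the resulting vector of $\ell^2(G)$ by $\mathrm i^{\iota-1}$. We compute $Tx$ by pairing this vector with reduced words.

- If $x$ contains a loop, Lemma 4(i) gives $Tx=0$.
- Otherwise the blocks are all forward or all backward, since a change of direction would create a switch. Let $k\le R$ be the number of defects.
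- In the forward case $\iota=1$, and Lemma 4(ii) gives $Tx=\theta^kx$.
- In the backward case $\iota=-1$ and $-\mathsf H\bar b=\overline{\mathsf Hb}$, so $Tx=-\theta^kx$.

Thus $T$ fixes every $a_w$. Every other pure word spanning $Y_R$ is an eigenvector of $T$ with eigenvalue in
$$\{0,-1,\pm\theta,\dots,\pm\theta^R\}.$$
Choose a polynomial $\Pi$ vanishing on this set, with $\Pi(1)=1$. Then $P=\Pi(T)$ on $Y_R$, which proves the bound. ∎

### 4.4. Boundedness and interpolation

Let $p=2n$ and $x\in\mathcal A$. Put $f=Px$ and $y=(ff^*)^{n-1}f$. By (12), $y\in Y_{4n-3}$. Proposition 5, applied with the conjugate exponent $p'$, gives
$$\|f\|_p^p=\langle Px,y\rangle=\langle x,Py\rangle\le C\|x\|_p\|y\|_{p'}=C\|x\|_p\|f\|_p^{p-1}.$$
Hence $\|Px\|_p\le C(p,K)\|x\|_p$.

To remove the invertibility assumption, realize $a_j=u_jh_j$ with all factors free and $h_j\ge0$. For $0<\delta<1$ put
$$a_j^\delta=\frac{u_j(h_j+\delta)}{\|h_j+\delta\|_2}.$$
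These families satisfy our hypotheses with the bound $K+1$, and $a_j^\delta\to a_j$ in norm. For a fixed $*$-polynomial $F$, the holomorphic projection of $F(a^\delta)$ is
$$\sum_w\langle F(a^\delta),a_w^\delta\rangle\, a_w^\delta.$$
By rotation invariance in each generator, this sum runs over a finite set of words independent of $\delta$. So the inequality passes to the limit $\delta\to0$.

Interpolation and duality now give boundedness for all $1<p<\infty$. Since $P\mathcal A=\mathcal P$, the range of $P$ on $L^p(M)$ is $H^p$. The couple $(H^{p_0},H^{p_1})$ is therefore a retract of $(L^{p_0}(M),L^{p_1}(M))$, and the interpolation formula follows.

### 4.5. Failure at $p=\infty$

Assume the family is not a single Haar unitary. Let $a=a_j$ if some $v_j>0$, and let $a=(a_1+a_2)/\sqrt2$ otherwise. Write $a=\sum c_ja_j$ and $v=\|a\|_4^4-1>0$. In both cases $\sum_j\beta_{ij}^2c_j^2=v$ whenever $c_i\ne0$. For a word $s$, let $c_s$ be the product of the corresponding coefficients.

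For $f=\sum\lambda_wa_w\in\mathcal P$ and $k\ge n$, formula (2) and Cauchy–Schwarz give
$$\|f_na^{*k}\|_2^2\ge v\sum_{l=1}^n\ \sum_{|x|=n-l}\ \sum_{i:\,c_i\ne0}\Big|\sum_{|s|=l-1}\lambda_{xis}c_s\Big|^2\ge vn\,|\langle f,a^n\rangle|^2 .$$
The outer inequality extends to $H^2$ by continuity. For $f\in H^\infty$, gauge orthogonality gives $\|f\|^2\ge\sum_n\|f_na^{*k}\|_2^2$. Letting $k\to\infty$, we get
$$v\sum_nn\,|\langle f,a^n\rangle|^2\le\|f\|^2.$$
Interpolating with Bessel's inequality yields
$$\sum_n\sqrt{n+1}\,|\langle f,a^n\rangle|^2\le C\|f\|_{[H^2,H^\infty]_{1/2}}^2 .$$

Take $f=\sum_{k=1}^N2^{-k/4}a^{2^k}$. Its interpolation norm is at least a constant times $N^{1/2}$. By (2), or by [K],
$$\tau(a^{n_1}a^{*m_1}a^{n_2}a^{*m_2})=1+v\min(n_1,m_1,n_2,m_2)$$
when $n_1+n_2=m_1+m_2$, and the trace vanishes otherwise. A sum of two powers of $2$ determines its summands up to order. Therefore
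$$\|f\|_4^4\le2\sum_{k,l=1}^N2^{-(k+l)/2}\big(1+v2^{\min(k,l)}\big)=O(N).$$
So $\|f\|_4=O(N^{1/4})$, and the two norms are not equivalent. By the closed graph theorem the two spaces differ. This proves Theorem C. ∎

## 5. The lower bound in Theorem B

Assume $v_*>0$ and write $\omega_{p,q}(t)=\|D_t\|_{p\to q}$. Since $\omega_{p,q}\ge1$, only small $t$ matters. Theorem A gives $\omega_{2,\infty}(t)\gtrsim t^{-1}$.

Let $p\ge2$. The inequality $\omega_{2,\infty}(2t)\le\omega_{2,p}(t)\,\omega_{p,\infty}(t)$ and the upper bound for $\omega_{2,p}$ give
$$\omega_{p,\infty}(t)\gtrsim t^{-2/p}.\tag{14}$$
Whenever (14) holds, the inequality $\omega_{p,\infty}(2t)\le\omega_{p,q}(t)\,\omega_{q,\infty}(t)$ and the upper bound for $\omega_{q,\infty}$ give
$$\omega_{p,q}(t)\gtrsim t^{-2(1/p-1/q)}\qquad(q\ge p).$$
This settles the range $p\ge2$.

It remains to prove (14) for $1<p<2$. For $g\in\mathcal P$ and $x\in\mathcal A$, Theorem C gives
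$$|\langle D_tg,x\rangle|=|\langle g,D_tPx\rangle|\le C\,\omega_{p,2}(t)\|g\|_2\|x\|_p .$$
Thus $\omega_{p,2}(t)\gtrsim\omega_{2,p'}(t)\gtrsim t^{1-2/p}$.

On the other hand, $D_t$ is a contraction on $H^p$, so Hölder's inequality gives
$$\|D_tf\|_2\le\|f\|_p^{p/2}\|D_tf\|^{1-p/2}.$$
Hence $\omega_{p,2}\le\omega_{p,\infty}^{1-p/2}$. Combining the two estimates gives (14), and Theorem B follows. ∎

## References

[B] M. Brannan, *Quantum symmetries and strong Haagerup inequalities*, Comm. Math. Phys. 311 (2012).

[dlS] M. de la Salle, *Strong Haagerup inequalities with operator coefficients*, J. Funct. Anal. 257 (2009); arXiv:0903.0303.

[DS] W. Dicks and Z. Šunić, *Orders on trees and free products of left-ordered groups*, Canad. Math. Bull. 63 (2020).

[GPX] A. M. González-Pérez, J. Parcet and R. Xia, *Noncommutative Cotlar identities for groups acting on tree-like structures*, preprint.

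[HKS] U. Haagerup, T. Kemp and R. Speicher, *Resolvents of $\mathscr R$-diagonal operators*, Trans. Amer. Math. Soc. 362 (2010); arXiv:0811.3125.

[K] T. Kemp, *$\mathscr R$-diagonal dilation semigroups*, Math. Z. 264 (2010); arXiv:0708.2562.

[KM] T. Kemp and A. Miyagawa, *The strong Haagerup inequality for $q$-circular systems*, arXiv:2409.03177.

[KS] T. Kemp and R. Speicher, *Strong Haagerup inequalities for free $\mathscr R$-diagonal elements*, J. Funct. Anal. 251 (2007), 141–173.

[NS] A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

[R] N. Randrianantoanina, *Hilbert transform associated with finite maximal subdiagonal algebras*, J. Austral. Math. Soc. Ser. A 65 (1998).

[RX] É. Ricard and Q. Xu, *Khintchine type inequalities for reduced free products and applications*, J. Reine Angew. Math. 599 (2006).
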